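\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\def\bbP{\mathbb{P}}
\def\bbZ{\mathbb{Z}}
\def\calL{\mathcal{L}}
\def\calO{\mathcal{O}}
\def\calU{\mathcal{U}}
\def\calV{\mathcal{V}}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Seeds with arbitrary exchange polynomials]
{Structure of seeds in cluster patterns with arbitrary exchange polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend the separation formulas for generalized cluster algebras to exchange polynomials with arbitrary Newton polytopes, mutated by the rule of Lam and Pylyavskyy. The coefficients may lie in any semifield, and no skew-symmetrizability is assumed. We also prove that the $F$-polynomials have constant term $1$ whenever the initial exponents satisfy an inequality around cycles. This inequality cannot be relaxed by any constant factor. For generic exchange polynomials with constant terms it is also necessary.
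\end{abstract}

\section{Introduction}

In \cite{Nak15} Nakanishi extended the \emph{separation formulas} of Fomin and Zelevinsky \cite{FZ07} to the generalized cluster algebras of Chekhov and Shapiro \cite{CS14}. These algebras have exchange relations
\begin{align}\label{eq:CS}
x_kx_k'=x^{d_k[-b_k]_+}\sum_{s=0}^{d_k}p_{k,s}\,x^{sb_k},
\end{align}
where $b_k$ is the $k$th column of a skew-symmetrizable matrix. The formulas recover all cluster variables and coefficients from $c$-vectors, $g$-vectors, and $F$-polynomials, under a reciprocity condition and a normalization condition. Nakanishi and Rupel \cite{NR16} removed the first condition, and Amagai \cite{Ama26} removed the second. See \cite{Nak24,AN25} for related extensions. In all these works the exponents of an exchange polynomial lie on a segment, and the directions of the segments form a skew-symmetrizable matrix.

The purpose of this paper is to remove these two remaining restrictions. We allow initial exchange relations
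\begin{align}\label{eq:gen}
x_kx_k'=\sum_{a\in A_k}p_{k,a}\,x^a
\end{align}
with any finite sets of at least two monomials, free of $x_k$ and without a common factor. Lam and Pylyavskyy \cite{LP16} showed how to mutate such polynomials over a unique factorization domain, thereby defining \emph{Laurent phenomenon (LP) algebras}. We give a mutation rule for coefficients in an arbitrary semifield, which reduces to that of \cite{Nak15} for \eqref{eq:CS}. Our results are as follows.
\begin{enumerate}
\item Both separation formulas hold for all relations \eqref{eq:gen}, with no condition on the shapes of the sets $A_k$ (Theorem \ref{thm:main}).
\item Distinguish one term in each initial exchange polynomial. If the exponents satisfy the \emph{cycle inequality} \eqref{eq:C}, then all $F$-polynomials have constant term $1$ and the $c$-vectors are sign-coherent (Theorem \ref{thm:sc}). This covers all seeds that are acyclic in the sense of Section \ref{subsec:sc}. It also covers \eqref{eq:CS} when the $p_{k,s}$ with $s\ge1$ are replaced by polynomials in the other cluster variables.
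\item Statement (2) is false without a hypothesis, even if the distinguished terms may be chosen freely. The cycle inequality cannot be weakened by a constant factor. For generic coefficients with $0\in A_k$ for all $k$, it is necessary and sufficient (Section \ref{subsec:sharp}).
\end{enumerate}
We do not obtain a necessary and sufficient condition for sign-coherence for all choices of the sets $A_k$.

For ordinary cluster algebras, sign-coherence is due to \cite{DWZ10} in the skew-symmetric case and to \cite{GHKK18} in the skew-symmetrizable case. For the totally sign-skew-symmetric case see \cite{LiP22}. Our proof is independent of these works. It uses the Laurent property and the factorization of rational functions on a non-archimedean disc. The idea that walls are detected by analytic discs comes from mirror symmetry, notably from Keel and Yu \cite{KY23}. Fei \cite{Fei26} uses counts of analytic curves to construct theta functions for LP algebras and to study their Laurent expansions. Leading exponents of LP cluster variables for a lexicographic order are used in \cite{EP26}.

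\section{Cluster patterns with polynomial exchange relations}

We use multi-index notation. The unit vectors are denoted by $e_i$, and $[a]_+=\max(a,0)$ is applied componentwise.

\subsection{Mutations of exchange polynomials}

Fix a unique factorization domain $R$ of characteristic zero and variables $u=(u_1,\dots,u_m)$. Put $S=R[u]$. An \emph{LP seed} $(X,P)$ consists of free generators $X=(X_1,\dots,X_n)$ of a field of rational functions over the fraction field of $S$, together with irreducible polynomials $P_1,\dots,P_n\in S[X]$. We require that $P_i$ is free of $X_i$ and has at least two terms as a polynomial in $u$ and $X$.

Let $\calL=S[X^{\pm1}]$. For $f=\sum_sf_sX_i^s\in\calL$ with $f_s$ free of $X_i$, set
\begin{align*}
v_i(f)=\min_s\,(s+\ord_{P_i}f_s).
\end{align*}
This is the order valuation of the two-dimensional regular local ring $\calO_i$ obtained by localizing $S[X_i,X_j^{\pm1}:j\ne i]$ at $(X_i,P_i)$. We have $v_i(X_j)=\delta_{ij}$. For $j\neq k$, we have $v_j(P_k)>0$ exactly when $P_j$ divides $P_k|_{X_j=0}$. In particular, $v_j(P_k)=0$ if $P_j$ involves $X_k$.

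\begin{defn}[\cite{LP16}]\label{defn:LP}
The \emph{mutation} $(X',P')$ of $(X,P)$ at $k$ is given by $X_j'=X_j$ for $j\neq k$ and
\begin{align*}
X_kX_k'=\hat P_k,\qquad \hat P_k=P_k\prod_{j\ne k}X_j^{-v_j(P_k)}.
\end{align*}
If $P_j$ is free of $X_k$, then $P_j'=P_j$. Otherwise put $Q=\hat P_k|_{X_j=0}$ and substitute $Q/X_k'$ for $X_k$ in $P_j$. Delete all prime factors shared with $Q$, and multiply by a Laurent monomial in $X'$ to get a polynomial $P_j'$ divisible by no $X_l'$. This defines $P_j'$ up to a unit of $R$.
\end{defn}

Let $\calV$ be the set consisting of $v_1,\dots,v_n$ and the valuations $\ord_h$ for the primes $h$ of $\calL$. The next lemma is a valuation-theoretic form of the Laurent phenomenon of \cite{LP16}. It follows the geometric viewpoint of \cite{GHK15}; see also \cite[Section 3.2]{Dai26}.

\begin{lem}\label{lem:val}
The pair $(X',P')$ is an LP seed. We have $\calV'=\calV$, and $v_j'=v_j$ for $j\ne k$.
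\end{lem}

\begin{proof}
Let $j\ne k$. Suppose that $P_j$ is free of $X_k$. Then $v_j$ and $v_j'$ agree on functions free of $X_k$, and they are the Gauss extensions in $X_k$ and $X_k'$, respectively. They coincide because $v_j(\hat P_k)=0$.

Suppose that $P_j$ involves $X_k$. Put $A=S[X_l^{\pm1}:l\neq j,k]$ and
\begin{align*}
T=A[X_j,X_k^{\pm1},\hat P_k^{-1}]=A[X_j,X_k'^{\pm1},\hat P_k^{-1}].
\end{align*}
Then $T/(X_j)=A[Q^{-1},X_k^{\pm1}]$, and $X_kX_k'=Q$ in this ring. Since $P_j$ does not divide $Q$, it generates a prime ideal there, and $P_j'$ generates the same ideal. Hence $P_j'$ is irreducible, and it contains at least two powers of $X_k'$. Both $\calO_j$ and $\calO_j'$ are the localization of $T$ at $(X_j,P_j)=(X_j,P_j')$. Thus $v_j'=v_j$, and so $\hat P_k'=\hat P_k$.

Finally, $\calL[P_k^{-1}]=\calL'[P_k^{-1}]$, so the primes of $\calL$ and $\calL'$ other than $P_k$ give the same valuations. The identity $\sum f_sX_k^s=\sum f_s\hat P_k^sX_k'^{-s}$ shows that $v_k$ is the order along $P_k$ in $\calL'$. By symmetry, $v_k'$ is the order along $P_k$ in $\calL$.
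\end{proof}

Since $v_j$ determines $P_j$ up to a unit, mutation is involutive up to units.

\subsection{Principal coefficients and Laurent property}

\begin{defn}
\emph{Mutation data} $(B,Z)$ consist of an integer $n\times m$ matrix $B$ and nonconstant irreducible polynomials $Z_1,\dots,Z_n\in S$. We require that $Z_k(0)=1$, and that $(Bc)_k=0$ for every exponent $c$ of $Z_k$. The data are \emph{positive} if $R=\bbZ$ and the $Z_k$ have nonnegative coefficients. We set
\begin{align*}
\hat u_\ell=u_\ell X^{Be_\ell},\qquad P_k=X^{a_k}Z_k(\hat u),
\end{align*}
where $a_k\in\bbZ_{\ge0}^n$ makes $P_k$ a polynomial divisible by no $X_j$.
\end{defn}

Let $\mathbb T_n$ be the $n$-regular tree with edges labeled $1,\dots,n$. Place the LP seed $(X,P)$ at a vertex $t_0$ and mutate, choosing the units once and for all. We obtain the \emph{pattern with principal coefficients} $(X^t,P^t)_{t\in\mathbb T_n}$. Write $\calL_t$ and $v_i^t$ for the Laurent ring and the valuations at $t$. By Lemma \ref{lem:val}, the set $\calV$ does not depend on $t$. Put
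\begin{align*}
\calU=\{f: v(f)\ge0\text{ for all }v\in\calV\}.
\end{align*}
Then $\calU\subset\calL_s$ for every vertex $s$. The element $X_i^t$ has value $1$ at $v_i^t$ and value $0$ at every other member of $\calV$. This proves the following.

\begin{prop}[Laurent property]\label{prop:Laurent}
Every $X_i^t$ belongs to $\calU$. In every $\calL_s$, the elements $X_1^t,\dots,X_n^t$ are pairwise coprime, and each is a unit or a prime.
\end{prop}

Introduce a $\bbZ^n$-grading by $\deg X_i=e_i$ and $\deg u_\ell=-Be_\ell$. By induction, each $X_i^t$ is homogeneous, and all terms of $P_i^t$ have the same degree. Indeed, the substitution in Definition \ref{defn:LP} preserves degrees, and divisors of homogeneous elements are homogeneous. The \emph{$g$-vectors} $g_i^t=\deg X_i^t$ are the columns of the \emph{$G$-matrix} $G^t$. The exponents of the monomials $u^c(X^t)^b$ of degree zero form the lattice
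\begin{align*}
\Lambda^t=\{(c,b)\in\bbZ^m\times\bbZ^n: Bc=G^tb\}.
\end{align*}

\subsection{Seed mutations in a semifield}

A Laurent polynomial is \emph{subtraction-free} if it is a ratio of two nonzero Laurent polynomials with nonnegative integer coefficients. The following fact is a consequence of work of Handelman \cite{Han85}. We include a proof.

\begin{lem}\label{lem:sf}
In a Laurent polynomial ring $\bbZ[w^{\pm1}]$, every divisor $f$ of a subtraction-free element is subtraction-free up to sign.
\end{lem}

\begin{proof}
Write $f=\sum_{a\in A}f_aw^a$, where $A$ is the support of $f$. This polynomial divides a nonzero one with nonnegative coefficients, and initial forms are multiplicative. Hence, for each face $\Phi$ of the Newton polytope, $f_\Phi=\sum_{a\in A\cap\Phi}f_aw^a$ has no zero with positive coordinates. Change the sign so that $f>0$ on the positive orthant. Then every $f_\Phi$ is positive there, being a limit of positive rescalings of $f$.

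Let $q_1,\dots,q_r$ be integer forms of a common degree $d\geq1$ in variables $(\xi_a)_{a\in A}$ that cut out the projective closure of $\{(w^a)_{a\in A}\}$. Consider a common zero in the standard simplex. By the orbit decomposition of this toric variety, it is proportional to $(w^a)$ on some face $\Phi$, with $w$ positive, and it vanishes off $\Phi$. Thus $L=\sum f_a\xi_a$ is positive at it. Put $\sigma=\sum\xi_a$. By compactness, $L\sigma^{2d-1}+N\sum q_i^2$ is positive on the whole simplex for a large integer $N$.

P\'olya's theorem \cite{Pol28} says that a form positive on the simplex has nonnegative coefficients after multiplication by a power of $\sigma$. Now substitute $\xi_a=w^a$. We find that $f$ times a power of $\sum_{a\in A}w^a$ has nonnegative coefficients.
\end{proof}

In the rest of this subsection the data are positive. Initial forms of subtraction-free polynomials are subtraction-free. So, by Lemma \ref{lem:sf} and induction, we can and do choose the signs so that every $P_i^t$ is subtraction-free.

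Let $\bbP$ be a semifield with addition $\oplus$. Let $\mathcal F$ be a field of rational functions in $n$ variables over the fraction field of the group ring $\bbZ\bbP$.

\begin{defn}\label{defn:mut}
A \emph{seed in $\bbP$} at $t$ is a pair $(x,y)$, where $x=(x_1,\dots,x_n)$ freely generates $\mathcal F$ and $y:\Lambda^t\to\bbP$ is a group homomorphism. Put $\hat y(c,b)=y(c,b)x^b$.

Let $t'$ be joined to $t$ by the edge $k$. Choose an exponent $(\gamma,\alpha)$ of $\hat P_k^t$, and write $\hat P_k^t=u^\gamma(X^t)^\alpha W$, so that $W\in\bbZ[\Lambda^t]$. The \emph{mutation} $(x',y')$ of $(x,y)$ at $k$ is the seed at $t'$ with $x_j'=x_j$ for $j\ne k$ and
\begin{align}
x_k'&=x_k^{-1}x^\alpha\,\frac{W(\hat y)}{W|_\bbP(y)},\label{eq:xmut}\\
y'(c,b)&=y\bigl(c+b_k\gamma,\ b+b_k(\alpha-2e_k)\bigr)\;W|_\bbP(y)^{b_k}.\label{eq:ymut}
\end{align}
A \emph{cluster pattern in $\bbP$} is a family of seeds $(x^t,y^t)_{t\in\mathbb T_n}$ related by these mutations.
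\end{defn}

Here $W|_\bbP(y)$ is the value in $\bbP$ of a subtraction-free expression for $W$. One can choose such an expression inside $\bbZ[\Lambda^t]$, by applying a projection onto the direct summand $\Lambda^t$. The value does not depend on the expression \cite[Section 2]{FZ07}. The argument of $y$ in \eqref{eq:ymut} lies in $\Lambda^t$, because it results from replacing $X_k^{t'}$ by the monomial $u^\gamma(X^t)^\alpha/X_k^t$ of the same degree.

Changing $(\gamma,\alpha)$ divides $W$ by a monomial, and this monomial cancels in both formulas. The mutation is involutive. Indeed, the linear map in \eqref{eq:ymut} is an involution that negates $b_k$, and $y'=y$ on the direct summand $b_k=0$, which contains the exponents of $W$.

Since $\Lambda^{t_0}=\{(c,Bc)\}$, the initial coefficients amount to arbitrary elements $y_\ell=y^{t_0}(e_\ell,Be_\ell)$ of $\bbP$. We write $x=x^{t_0}$ and $\hat y_\ell=y_\ell x^{Be_\ell}$.

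\subsection{Examples}

\begin{ex}[Generic coefficients]\label{ex:gen}
Take sets $A_k$ as in \eqref{eq:gen}, and choose $a_k\in A_k$. For each $a\in A_k\setminus\{a_k\}$ introduce a variable $u_{k,a}$, whose column in $B$ is $a-a_k$. Let $R=\bbZ$ and $Z_k=1+\sum_au_{k,a}$. Then
\begin{align*}
\hat P_k=P_k=X^{a_k}+\sum_{a\ne a_k}u_{k,a}X^a.
\end{align*}
The initial relations \eqref{eq:xmut} are exactly \eqref{eq:gen}, with arbitrary $p_{k,a}\in\bbP$ satisfying $\bigoplus_ap_{k,a}=1$. As for ordinary cluster algebras, the specialized exchange polynomials are allowed to be reducible.
\end{ex}

\begin{ex}[Generalized cluster algebras]\label{ex:GCA}
Let $B^\circ$ be a skew-symmetrizable $n\times n$ matrix. Take variables $u_k$ and $u_{k,s}$ for $0<s<d_k$, and put
\begin{align*}
B=(B^\circ\mid0),\qquad Z_k=\sum_{s=0}^{d_k}u_{k,s}u_k^s,\qquad u_{k,0}=u_{k,d_k}=1.
\end{align*}
Let $c_j^t$ and $b_j^t$ be the $c$-vectors and the columns of the exchange matrices given by the recurrences of \cite{Nak15}. The following two statements hold by induction.
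\begin{itemize}
\item The pairs $(c_j^t,b_j^t)$ and the exponents of the $u_{j,s}$ form a basis of $\Lambda^t$.
\item Up to a Laurent monomial, $P_j^t=\sum_su_{j,s}\bigl(u^{c_j^t}(X^t)^{b_j^t}\bigr)^s$, where the list $(u_{j,s})_s$ is reversed at each mutation at $j$.
\end{itemize}
Indeed, these statements imply $\hat P_k^t=P_k^t$, and each $Q$ in Definition \ref{defn:LP} is a monomial. The resulting substitution is the recurrence for $(c_j^t,b_j^t)$. Taking the term $s=0$ in Definition \ref{defn:mut}, the linear map in \eqref{eq:ymut} sends $(c_j^{t'},b_j^{t'})$ to $(c_j^t,b_j^t)+d_k[b_{kj}^t]_+(c_k^t,b_k^t)$ for $j\ne k$, and to $-(c_k^t,b_k^t)$ for $j=k$.

Put $y_j^t=y^t(c_j^t,b_j^t)$, and let $z_{j,s}$ be the value of $y^t$ on the exponent of $u_{j,s}$. Then \eqref{eq:xmut} and \eqref{eq:ymut} are the mutation rules of \cite{NR16}, and those of \cite{Nak15} when $z_{j,s}=z_{j,d_j-s}$.
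\end{ex}

\begin{ex}[Arbitrary LP algebras]
Let $f_1,\dots,f_n$ be the exchange polynomials of an LP algebra over a field $R$ of characteristic zero. Choose a primitive linear form $\omega$ on $\bbZ^n$ that separates the exponents of each $f_k$. Scale $f_k$ so that its $\omega$-smallest term is $X^{a_k}$. Take a basis $b_1,\dots,b_{n-1}$ of $\ker\omega$, and put $b_n=e-N\sum_{i<n}b_i$ with $\omega(e)=1$ and $N$ large. Then $f_k=X^{a_k}Z_k(X^{b_1},\dots,X^{b_n})$ for polynomials $Z_k$, and we obtain mutation data with $B=(b_1,\dots,b_n)$. As $B$ is unimodular, the principal seed is a rescaling of the given seed by Laurent monomials in $u$. So setting $u_\ell=1$ returns the given LP pattern, up to scalars.
\end{ex}

\section{Structure of seeds}

\subsection{$F$-polynomials and $c$-vectors}

The \emph{$F$-polynomial} $F_i^t\in R[u]$ is obtained from $X_i^t\in\calL_{t_0}$ by setting $X_1=\dots=X_n=1$.

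\begin{prop}\label{prop:F}
We have $X_i^t=X^{g_i^t}F_i^t(\hat u)$. If $t$ and $t'$ are joined by the edge $k$, then
\begin{align}\label{eq:Frec}
F_k^tF_k^{t'}=\hat P_k^t(u,F_1^t,\dots,F_n^t).
\end{align}
Each $F_i^t$ is either a unit of $R$ or an irreducible polynomial with at least two terms. For positive data it is subtraction-free.
\end{prop}

\begin{proof}
The first formula expresses homogeneity. The second is the exchange relation at $X_1=\dots=X_n=1$, and it gives the last assertion by induction. The substitution $u\mapsto\hat u$ is an automorphism of $\calL_{t_0}$, so $F_i^t$ is a unit or a prime by Proposition \ref{prop:Laurent}.

Suppose that it is a prime with one term. Then $X_i^t=\pi X^h$, where $\pi$ is a prime of $S$ with one term. Since $X_i^t$ has only one nonzero value on $\calV$, we get $h_j=v_j(X_i^t)=0$ for all $j$. Hence $X_i^t\in S$, which is absurd.
\end{proof}

The exponents of two terms of $P_k^t$ differ by some $(c,b)\in\Lambda^t$. We call $c$ a \emph{$c$-vector}. The pattern is \emph{sign-coherent} if every $P_k^t|_{u=0}$ is a unit of $R$ times a monomial in $X^t$. The $c$-vectors measured from this term are then nonzero and nonnegative. In Example \ref{ex:GCA} this is the usual sign-coherence of the vectors $c_k^t$.

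\begin{prop}[{cf.~\cite[Proposition 5.6]{FZ07}}]\label{prop:equiv}
The pattern is sign-coherent if and only if every $F_i^t(0)$ is a unit of $R$. In this case $\det G^t=\pm1$ for all $t$.
\end{prop}

\begin{proof}
If the pattern is sign-coherent, put $u=0$ in \eqref{eq:Frec} and use induction. Conversely, suppose that every $F_i^t(0)$ is a unit, and assume inductively that $\det G^t=\pm1$. At $u=0$, each $X_j^t$ becomes a unit times $X^{g_j^t}$, so distinct monomials in $X^t$ remain linearly independent. The exchange relation now shows that $\hat P_k^t|_{u=0}$ is a unit times a single monomial $(X^t)^\alpha$. Then $g_k^{t'}=-g_k^t+G^t\alpha$ with $\alpha_k=0$, so $\det G^{t'}=-\det G^t$.
\end{proof}

\subsection{Sign-coherence}\label{subsec:sc}

Let $E_k$ be the set of vectors $Bc$, where $c$ runs over the exponents of $Z_k$. Thus $a_k+E_k$ is the set of $X$-exponents of $P_k$.

\begin{defn}
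The data satisfy the \emph{cycle inequality} if, for all cyclic sequences of indices $(i_r)_{r\in\bbZ/p\bbZ}$ and vectors $\beta^r\in E_{i_r}$,
\begin{align}\label{eq:C}
\prod_r\bigl[-\beta^r_{i_{r+1}}\bigr]_+\ \le\ \prod_r\bigl[\beta^{r+1}_{i_r}\bigr]_+.
\end{align}
\end{defn}

Closed walks decompose into simple cycles. So it suffices to check the finitely many sequences in which no pair $(i_r,\beta^r)$ is repeated. Here are two cases where \eqref{eq:C} holds.

(a) Let $\Gamma$ be the graph with an arrow $i\to j$ when $X_j$ divides $X^{a_i}$. We call the initial seed \emph{acyclic} if $\Gamma$ has no oriented cycle. The left side of \eqref{eq:C} then always vanishes.

(b) Let $(b_{ij})$ be skew-symmetrizable with columns $b_k$. Suppose that each $\beta\in E_k$ satisfies $\beta\ge sb_k$ componentwise for some $s\ge0$. Then \eqref{eq:C} follows from $\prod_r[-b_{i_{r+1}i_r}]_+=\prod_r[b_{i_ri_{r+1}}]_+$. This includes Example \ref{ex:GCA} and the extension of \eqref{eq:CS} mentioned in the introduction.

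\begin{thm}\label{thm:sc}
If the mutation data satisfy the cycle inequality, then the pattern with principal coefficients is sign-coherent. For positive data, every $F$-polynomial has constant term $1$.
\end{thm}

We need two lemmas.

\begin{lem}\label{lem:weights}
Let $M$ be a real square matrix with zero diagonal. Suppose that $\prod_r[-M_{\zeta_r\zeta_{r+1}}]_+\le\prod_r[M_{\zeta_{r+1}\zeta_r}]_+$ for every cyclic sequence of indices. Then there are numbers $\lambda_\zeta\ge0$, not all zero, such that $\lambda_\zeta M_{\zeta\eta}+\lambda_\eta M_{\eta\zeta}\ge0$ for all $\zeta,\eta$.
\end{lem}

\begin{proof}
Draw an arrow $\zeta\to\eta$ when $M_{\zeta\eta}<0$. Let $J$ be a strongly connected component with no outgoing arrow. Each arrow $\zeta\to\eta$ in $J$ lies on a cycle, so $M_{\eta\zeta}>0$. Give it the weight $-M_{\zeta\eta}/M_{\eta\zeta}$. The product of the weights around any cycle is at most $1$.

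For $\eta\in J$, let $\lambda_\eta$ be the largest product of weights along a path in $J$ ending at $\eta$, the empty path included. Put $\lambda_\eta=0$ outside $J$. For a pair joined by an arrow in $J$, the required inequality holds by maximality. For any other pair, both summands are nonnegative.
\end{proof}

Let $K\supset R$ be an algebraically closed field with a nontrivial non-archimedean absolute value that is at most $1$ on $R$. Let $D=\{\tau\in K:|\tau-\tau_0|\le\rho\}$ with $\rho\in|K^\times|$. Denote by $K(\tau)_D$ the ring of rational functions without poles in $D$, with the supremum norm $\|\cdot\|$. We use three standard facts.
\begin{itemize}
\item[(D1)] For nonzero $f\in K(\tau)_D$ and $\tau\in D$, we have $|f(\tau)|=\|f\|\prod_\eta(|\tau-\eta|/\rho)$, where $\eta$ runs over the zeros of $f$ in $D$ with multiplicity.
\item[(D2)] If $\|f-h\|<\|f\|$, then $f$ and $h$ have the same norm and the same number of zeros in $D$.
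\item[(D3)] A Zariski dense open subset of a hypersurface in $K^N$ is dense in it for the topology of $K$. This follows from the continuity of roots.
\end{itemize}

\begin{lem}\label{lem:disc}
Assume the cycle inequality. Let $\varphi:\calU\to K(\tau)_D$ be an $R$-algebra homomorphism with $\|\varphi(u_\ell)\|<1$ and $\|\varphi(X_i)\|=1$ for all $\ell$ and $i$. Suppose that no two of the functions $\varphi(X_i)$ have a common zero in $D$. Then none of them has a zero in $D$.
\end{lem}

\begin{proof}
We omit $\varphi$ from the notation. Suppose that there are zeros, and list them with multiplicity. Let $i(\zeta)$ be the index of the function $X_i$ that vanishes at $\zeta$.

Fix a zero $\zeta$ and put $i=i(\zeta)$. Since $P_i/X_i\in\calU$, the function $P_i=X^{a_i}Z_i(\hat u)$ vanishes at $\zeta$. It does not involve $X_i$, and the other $X_j$ are nonzero at $\zeta$. Hence the nonconstant terms $\kappa_cu^cX^{Bc}$ of $Z_i(\hat u)$ add up to $-1$ at $\zeta$. As $|\kappa_cu^c(\zeta)|<1$, there is a vector $\beta^\zeta\in E_i$ with $|X^{\beta^\zeta}(\zeta)|>1$.

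Put $M_{\zeta\eta}=\beta^\zeta_{i(\eta)}$, which is zero when $i(\zeta)=i(\eta)$. Define
\begin{align*}
h(\zeta,\eta)=\begin{cases}-\log(|\zeta-\eta|/\rho)&i(\zeta)\neq i(\eta),\\0&i(\zeta)=i(\eta).\end{cases}
\end{align*}
This function is symmetric and nonnegative. By (D1), the inequality $|X^{\beta^\zeta}(\zeta)|>1$ reads $\sum_\eta M_{\zeta\eta}h(\zeta,\eta)<0$. By \eqref{eq:C}, Lemma \ref{lem:weights} applies to $M$. We obtain the contradiction
\begin{align*}
0>\sum_{\zeta,\eta}\lambda_\zeta M_{\zeta\eta}h(\zeta,\eta)
=\frac12\sum_{\zeta,\eta}(\lambda_\zeta M_{\zeta\eta}+\lambda_\eta M_{\eta\zeta})h(\zeta,\eta)\ge0.
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sc}]
We first show that, for every $K$ as above, no $F$-polynomial vanishes on $\Delta=\{q\in K^m:|q_\ell|<1\text{ for all }\ell\}$. We use induction on the distance from $t_0$. Assume this for all $F_j^t$, let $t'$ be joined to $t$ by the edge $k$, and suppose that $F_k^{t'}(q)=0$ with $q\in\Delta$. By Proposition \ref{prop:F}, no $u_\ell$ divides $F_k^{t'}$. So by (D3) we may assume that all $q_\ell$ are nonzero.

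\emph{Step 1: a family of curves.} Put $Y=X_k^t$, $Y'=X_k^{t'}$, $P=\hat P_k^t$, and $N=m+n-1$. Let $w$ be the list of the $N$ variables $u_\ell$ and $X_j^t$ ($j\ne k$). Then $YY'=P(w)$. Every $f\in\calU$ lies in $\calL_t$ and satisfies $v_k^t(f)\ge0$, so it has the form
\begin{align}\label{eq:exp}
f=\sum_{s>0}f_s(w)Y^s+\sum_{s\ge0}f_{-s}(w)Y'^s,\qquad f_s\in R[w^{\pm1}].
\end{align}
Let $H\subset(K^\times)^N$ be the zero set of $P$. For $\xi\in H$ and $e\in K^N$, define $\varphi_{\xi,e}:\calU\to K(\tau)$ by
\begin{align*}
Y\mapsto\tau,\qquad w\mapsto\xi+\tau e,\qquad Y'\mapsto P(\xi+\tau e)/\tau.
\end{align*}
The last function is regular at $\tau=0$, with value $dP_\xi(e)$.

\emph{Step 2: a disc.} Let $\xi_0$ and $\tau_0$ be the values of $w$ and $Y$ at $u=q$ and $X_1=\dots=X_n=1$. The induction hypothesis gives $\xi_0\in(K^\times)^N$ and $\tau_0\ne0$, and \eqref{eq:Frec} gives $\xi_0\in H$. By \eqref{eq:exp}, each $\varphi_{\xi_0,0}(X_i)$ is a polynomial in $\tau$. Its value at $\tau_0$ is $1$. These polynomials are not all constant, because $Y$ is a Laurent polynomial in $X$ over $S$ and is sent to $\tau$.

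Let $\rho$ be the distance from $\tau_0$ to the nearest of their zeros, and let $D$ be the closed disc of radius $\rho$ around $\tau_0$. By (D1), each of the polynomials has norm $1$. At least one has a zero in $D$.

Let $(\xi,e)\in H\times K^N$ be close to $(\xi_0,0)$. Then the coordinates of $\xi+\tau e$ have the same absolute values on $D$ as those of $\xi_0$. By \eqref{eq:exp}, $\varphi_{\xi,e}$ takes values in $K(\tau)_D$, and $\varphi_{\xi,e}(X_i)$ tends to $\varphi_{\xi_0,0}(X_i)$ in norm as $(\xi,e)\to(\xi_0,0)$. By (D2), for all $(\xi,e)$ close enough,
\begin{align*}
\|\varphi_{\xi,e}(u_\ell)\|<1,\qquad\|\varphi_{\xi,e}(X_i)\|=1,
\end{align*}
and some $\varphi_{\xi,e}(X_i)$ has a zero in $D$.

\emph{Step 3: separating the zeros.} To contradict Lemma \ref{lem:disc}, it remains to choose such a pair $(\xi,e)$ without common zeros in $D$.

First consider $\tau=0$. We have $v_k^t(X_i)=0$ for all but at most one $i$. For each such $i$, some coefficient $f_{-s}$ ($s\geq 0$) in the expansion \eqref{eq:exp} of $X_i$ is coprime to $P$. Also, $P$ is squarefree over $K$, since the characteristic is zero. By (D3), we can choose $\xi\in H$ close to $\xi_0$ so that $dP_\xi\neq0$ and these coefficients do not vanish at $\xi$. For each such $i$, the value
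\begin{align*}
\varphi_{\xi,e}(X_i)(0)=\sum_{s\ge0}f_{-s}(\xi)\,dP_\xi(e)^s
\end{align*}
is then a nonzero polynomial in $e$.

Next consider $\tau\ne0$. By Proposition \ref{prop:Laurent}, the points $(Y,w)\in(K^\times)^{N+1}$ where two of the $X_i$ vanish form a set of dimension at most $N-1$. A curve of our family meets such a point only if $e=(w-\xi)/Y$.

Thus all the bad vectors $e$ lie in a proper Zariski closed subset of $K^N$. Choosing a small $e$ outside it gives the contradiction.

\emph{Step 4: the constant term.} Let $F$ be an $F$-polynomial. Take for $K$ an algebraic closure of the fraction field of $R[s]$, with an $s$-adic absolute value. Since $0\in\Delta$, we get $F(0)\ne0$.

Suppose that a prime $\pi$ of $R$ divides $F(0)$, and now take $K$ with a $\pi$-adic absolute value. By Proposition \ref{prop:F}, $\pi$ does not divide $F$. The residue field of $K$ is infinite, so there is a point $q$ with all $|q_\ell|\le1$ at which some homogeneous component of $F$ has absolute value $1$. Then $\tau\mapsto F(\tau q)$ has norm $1$ on the unit disc, while $|F(0)|<1$. By (D1) it has a zero with $|\tau|<1$. This gives a zero of $F$ in $\Delta$, which is impossible.

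Hence $F(0)$ is a unit, and Proposition \ref{prop:equiv} applies. For positive data, $F$ is positive on the positive orthant, so $F(0)=1$.
\end{proof}

\subsection{Main formulas}

The following theorem does not require the cycle inequality.

\begin{thm}\label{thm:main}
For any positive mutation data, any semifield $\bbP$, and any cluster pattern in $\bbP$, we have
\begin{align}
x_i^t&=x^{g_i^t}\,\frac{F_i^t(\hat y_1,\dots,\hat y_m)}{F_i^t|_\bbP(y_1,\dots,y_m)},\label{eq:xsep}\\
y^t(c,b)&=\prod_{\ell=1}^my_\ell^{c_\ell}\prod_{j=1}^nF_j^t|_\bbP(y_1,\dots,y_m)^{b_j}\qquad\bigl((c,b)\in\Lambda^t\bigr).\label{eq:ysep}
\end{align}
In particular, every $x_i^t$ is a Laurent polynomial in $x$ over $\bbZ\bbP$.
\end{thm}

\begin{proof}
Both formulas are clear at $t_0$. Assume them at $t$, and let $t'$ be joined to $t$ by the edge $k$. Write $y=(y_1,\dots,y_m)$ and $\phi_j=F_j^t|_\bbP(y)$. Let $\tilde X_j=x^{g_j^t}F_j^t(\hat y)$ be the image of $X_j^t$ under $u\mapsto y$, $X\mapsto x$. Define $\phi'_j$ and $\tilde X'_j$ in the same way at $t'$. The induction hypothesis says
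\begin{align*}
x_j^t=\tilde X_j/\phi_j,\qquad y^t(c,b)=y^c\phi^b,\qquad\hat y^t(c,b)=y^c\tilde X^b.
\end{align*}
Take $(\gamma,\alpha)$ and $W$ as in Definition \ref{defn:mut}. Specializing the exchange relation, and evaluating \eqref{eq:Frec} in $\bbP$, we get
\begin{align*}
W(\hat y^t)=\frac{\tilde X_k\tilde X_k'}{y^\gamma\tilde X^\alpha},\qquad
W|_\bbP(y^t)=\frac{\phi_k\phi_k'}{y^\gamma\phi^\alpha}.
\end{align*}
Substituting in \eqref{eq:xmut} gives
\begin{align*}
x_k^{t'}=\frac{\phi_k}{\tilde X_k}\cdot\frac{\tilde X^\alpha}{\phi^\alpha}\cdot
\frac{\tilde X_k\tilde X_k'}{y^\gamma\tilde X^\alpha}\cdot\frac{y^\gamma\phi^\alpha}{\phi_k\phi_k'}
=\frac{\tilde X_k'}{\phi_k'}.
\end{align*}
Substituting in \eqref{eq:ymut} gives
\begin{align*}
y^{t'}(c,b)=y^{c+b_k\gamma}\phi^{\,b+b_k(\alpha-2e_k)}
\Bigl(\frac{\phi_k\phi_k'}{y^\gamma\phi^\alpha}\Bigr)^{b_k}
=y^c\phi^b\Bigl(\frac{\phi_k'}{\phi_k}\Bigr)^{b_k}=y^c(\phi')^b.
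\end{align*}
These are the two formulas at $t'$.
\end{proof}

In Example \ref{ex:GCA}, take $(c,b)=(c_i^t,b_i^t)$. Then \eqref{eq:xsep} and \eqref{eq:ysep} are the main formulas of \cite{Nak15} and \cite{NR16}.

\begin{rem}
One may drop the normalization by dividing $W|_\bbP(y)$ in \eqref{eq:xmut} and \eqref{eq:ymut} by an element $p\in\bbP$ attached to the edge. The same calculation proves the formulas with $F_j^t|_\bbP(y)$ replaced by the solution of $p\,\phi_k\phi_k'=\hat P_k^t|_\bbP(y,\phi)$ with initial values $1$. These solutions generalize the $J$-functions of \cite{Ama26}.
\end{rem}

\subsection{Example}

Take generic coefficients and
\begin{align*}
P_1=X_2+u_1X_3+u_4X_3^2,\qquad P_2=X_3+u_2X_1,\qquad P_3=X_1+u_3X_2.
\end{align*}
The Newton polygon of $P_1$ is a triangle, and $\Gamma$ is a cycle. The cycle inequality holds by case (b), with columns $(0,-1,1)$, $(1,0,-1)$, $(-1,1,0)$.

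After mutation at $1$, the second exchange polynomial is $X_1'+u_2(u_1+u_4X_3)$ and the third is $1+u_3X_1'$. A further mutation at $2$ turns the first into $u_2+X_3X_2'$, after the factor $u_1+u_4X_3$ is deleted. Formula \eqref{eq:xsep} for the two new variables reads
\begin{align*}
x_1'=\frac{x_2}{x_1}\,\frac{1+\hat y_1+\hat y_4}{1\oplus y_1\oplus y_4},\qquad
x_2'=\frac1{x_1}\,\frac{1+(\hat y_1+\hat y_4)(1+\hat y_2)}{1\oplus(y_1\oplus y_4)(1\oplus y_2)}.
\end{align*}
In the intermediate seed, \eqref{eq:ysep} assigns the coefficient $y_1y_2(1\oplus y_1\oplus y_4)^{-1}$ to the ratio of terms $u_1u_2/X_1'$.

\subsection{Sharpness of the cycle inequality}\label{subsec:sharp}

In this subsection the coefficients are generic, as in Example \ref{ex:gen}.

\begin{prop}\label{prop:nec}
Suppose that $\Gamma$ contains an oriented cycle $1\to2\to\dots\to p\to1$, and that each of $P_1,\dots,P_p$ has a term free of $X_1,\dots,X_p$. Then the pattern is not sign-coherent. The second assumption is automatic for $p=2$.
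\end{prop}

\begin{proof}
The last assertion holds because $P_i$ is free of $X_i$ and divisible by no variable.

Mutate at $1,\dots,p-1$ in this order. Let $L_j$ be the set of variables $u_{j,a}$, and let $(u)$ denote the ideal generated by the $u$-variables. Let $\mathcal A_i$ be the polynomial ring in $X_{i+1},\dots,X_p$ and $L_1\cup\dots\cup L_i$ over the Laurent ring in the other cluster variables present after $i$ mutations. We claim that at this stage, for $i<j\le p$, the $j$th exchange polynomial is a unit of $\mathcal A_i$ times
\begin{align*}
M_j+\sum_{a\ne a_j}u_{j,a}M_{j,a}\qquad(M_j,M_{j,a}\in\mathcal A_i),
\end{align*}
with the following properties:
\begin{itemize}
\item some $M_{j,a}$ is a unit of $\mathcal A_i$;
\item $M_j\in(u,X_{j+1})$ if $j<p$;
\item $M_p\in(u,X_{i+1})$ if $i<p-1$, and $M_p\in(u)$ if $i=p-1$.
\end{itemize}
For $i=0$ this is the hypothesis. Assume the claim for $i$, and mutate at $k=i+1$. For $k<j\le p$, the current $P_k$ is free of $L_j$, whereas the current $P_j$ involves $L_j$. So $v_j(P_k)=0$, and $\hat P_k$ is a unit of $\mathcal A_i$ times $P_k$.

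Substitute $Q/X_k'$ for $X_k$ in $M_j$ and the $M_{j,a}$, where $Q=\hat P_k|_{X_j=0}$. The coefficient that is a unit does not change. A divisor of the resulting polynomial that is free of $L_j$ divides this coefficient. Hence the deletion of factors and the multiplication by a monomial in Definition \ref{defn:LP} only change the result by a unit of $\mathcal A_k$.

The first two properties clearly persist. For the third, the new $M_p$ lies in $(u,Q)$, and $\hat P_k\in(u,X_{k+1})$. So $Q\in(u,X_{k+1})$ if $k+1<p$, and $Q\in(u)$ if $k+1=p$. This proves the claim. After $p-1$ mutations, the $p$th exchange polynomial therefore vanishes at $u=0$.
\end{proof}

\begin{cor}
Suppose that $0\in A_k$ for all $k$. For every choice of the exponents $a_k\in A_k$, the following are equivalent:
\begin{enumerate}
\item every $F$-polynomial has constant term $1$;
\item the graph $\Gamma$ has no oriented cycle;
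\item the cycle inequality holds.
\end{enumerate}
\end{cor}

\begin{proof}
Propositions \ref{prop:equiv} and \ref{prop:nec} give (1)$\Rightarrow$(2). Case (a) gives (2)$\Rightarrow$(3), and Theorem \ref{thm:sc} gives (3)$\Rightarrow$(1).
\end{proof}

\begin{ex}
Let $n=4$, and let the monomials of $P_k$ be the three products $X_iX_j$ with $i,j,k$ distinct. For any choice of the $a_k$, the graph $\Gamma$ has eight arrows on four vertices, so it has a cycle of length two. By Propositions \ref{prop:equiv} and \ref{prop:nec}, no choice of distinguished terms makes all constant terms equal to $1$. The formulas of Theorem \ref{thm:main} still hold for this seed.
\end{ex}

\begin{ex}
For $N\ge1$, let
\begin{align*}
P_1=X_2^{N+1}+u_1X_3^N,\qquad P_2=X_3+u_2X_1^N,\qquad P_3=X_1^{N+1}+u_3X_2.
\end{align*}
The matrix $B$ is sign-skew-symmetric. Only one simple cycle has a nonzero left side in \eqref{eq:C}, and its two sides are $(N+1)^2$ and $N^2$. Mutation at $2$ turns the first and third polynomials into $X_3+u_1X_2'^{N+1}$ and $X_1X_2'+u_2u_3$. Mutation at $1$ then turns the third into
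\begin{align*}
u_1X_2'^{N+2}+u_2u_3X_1',
\end{align*}
which vanishes at $u=0$. So the pattern is not sign-coherent. Letting $N\to\infty$, we see that Theorem \ref{thm:sc} becomes false if, for simple cycles, the right side of \eqref{eq:C} is multiplied by any constant greater than $1$.
\end{ex}

\end{document}
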